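\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Permanent quantum measurement records in the sub-Ohmic spin--boson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localized phase of the spin--boson model has been proposed as a measuring device, on the assumption that the bath can be driven into one of its two ordered states. We replace this assumption by a proof, for every sub-Ohmic exponent $0<s<1$, at zero temperature and with the tunneling left on. For weak tunneling, a spin suddenly coupled to the bath vacuum keeps its polarization for all time, and the full wavefunction stays close in norm to an explicit product state in each branch. At any point of the ordered phase, a control sequence of finite duration produces a permanent pointer that obeys the Born rule to any prescribed accuracy. No second environment is needed.
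\end{abstract}

\maketitle

A spin coupled to a bath with enough low frequency weight can lose its ability to tunnel \cite{Leggett}. Weichman \cite{W} proposed using this localization transition as a measuring apparatus. In that proposal the bath is carried adiabatically into one of two ordered ground states, according to the value of $S_z$, so that a superposition of inputs becomes a superposition of macroscopic records. This step is assumed, and it cannot be taken literally. The bath is gapless, and the ordered ground states contain infinitely many soft bosons, which places them outside the Hilbert space of the dynamics \cite{Spohn,Betz}. The ordered cloud is therefore never complete. The equilibrium phase diagram does not tell us whether the spin tunnels back while the cloud is forming.

Here we solve this dynamical problem for sub-Ohmic baths, with error bounds that are uniform in time. We treat a sudden switch-on at weak tunneling, and a controlled switch-on at an arbitrary point of the ordered phase.

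The equilibrium transition is rigorously established \cite{SD,Spohn,Betz}. Evidence for real-time localization comes from the noninteracting-blip approximation \cite{Leggett} and from numerical work \cite{Anders,Gong}. The bath preparation matters: a slowly decaying dynamical bias has been observed \cite{Nalbach}, and a variational study of the factorized initial state found no localization even above the critical coupling \cite{Wu}. Rigorous dynamical results cover weak infrared-regular coupling \cite{DGK}, relaxation at positive temperature \cite{KMS}, and the limit of infinite coupling at bounded times \cite{MM}. Among measurement models, the closest are the solvable models of superselection of Hepp and Kupsch \cite{Hepp,Kupsch} and the Curie--Weiss apparatus \cite{ABN}. We know of no earlier proof that a sub-Ohmic bath retains a record forever at fixed coupling and nonzero tunneling.

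Our results concern zero temperature and $s<1$. The error exponents are small and have not been optimized. We prove that order is sufficient for a permanent record, and do not address the converse.

\paragraph{Spin, bath and pointer:} We use the Hamiltonian of Ref.~\cite{W}, with spectral function $J(\omega)=2\pi\alpha\omega^s e^{-\omega}$ in units $\omega_c=1$, and with $\Delta=h_x/2>0$:
\begin{equation}
H=\int_0^\infty d\omega\,\omega\, b^\dagger_\omega b_\omega-\sigma_z\varphi(g)-\Delta\sigma_x .
\label{H}
\end{equation}
Here $g^2=J/4\pi$ and $\varphi(f)=b^\dagger(f)+b(f)$. We write $D(f)=e^{b^\dagger(f)-b(f)}$ for a displacement, $N$ for the boson number, and $|\pm,0\rangle$ for a $\sigma_z$ eigenstate times the vacuum. The symmetry $\mathcal P=\sigma_x(-1)^N$ commutes with $H$ and exchanges $|\pm,0\rangle$. The ordered phase is defined by $m_*>0$, where
\begin{equation}
m_*=P'(0^+),\qquad P(h)=-\inf\mathrm{spec}(H-h\sigma_z).
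\end{equation}
The pointer is a collective coordinate of the soft modes,
\begin{equation}
X_\Lambda=\frac{\varphi(g\theta_\Lambda)}{w_\Lambda},\qquad
w_\Lambda=2\int d\omega\,\frac{g^2\theta_\Lambda}{\omega},
\label{X}
\end{equation}
with $\theta_\Lambda(\omega)=\max(1-\omega/\Lambda,0)$. For small $\Lambda$ one has $w_\Lambda\simeq\alpha\Lambda^s/[s(1+s)]$. Let $\Pi_\pm$ project onto $\pm X_\Lambda>0$. The errors below involve the exponents
\begin{equation}
p=s(1-s),\qquad q=\frac{s^2(1-s)}{1+s}.
\end{equation}

\paragraph{Sudden measurement:} Let $\psi_\pm(t)=e^{-itH}|\pm,0\rangle$, and let $\psi(t)=\sum_\sigma C_\sigma\psi_\sigma(t)$ be the state evolving from an arbitrary normalized input.

\emph{Result 1.} For every $0<s<1$ and $\alpha>0$ there are constants $\Delta_0,C,c>0$ with the following properties. For $\Delta\le\Delta_0$ there are a classical amplitude $u(t)$ and a phase $\vartheta(t)$ such that
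\begin{equation}
\sup_{t\ge0}\big\|\psi_+(t)-e^{i\vartheta(t)}D(u(t))|+,0\rangle\big\|\le C\Delta^{q/6}.
\label{R1}
\end{equation}
Moreover, for all $\Lambda\le1$ and all $t\ge C/\Lambda$,
\begin{equation}
\big\|\Pi_\pm\psi(t)-C_\pm\psi_\pm(t)\big\|\le C\big(\Delta^{q/6}+e^{-c\Lambda^{s-1}}\big).
\label{R1b}
\end{equation}

Equation (\ref{R1}) implies that $\langle\sigma_z(t)\rangle\ge1-2C^2\Delta^{q/3}$ in the state $\psi_+(t)$ for all $t$. This proves the zero temperature sub-Ohmic localization predicted in Ref.~\cite{Leggett}, and does so for a bath that starts with no polarization at all. Equation (\ref{R1b}) gives the outcome probabilities $|C_\pm|^2$. It also shows that a second reading confirms the first, up to an error of the same order, however long one waits.

\paragraph{Measurement throughout the ordered phase:} When $\Delta$ is not small we turn on the coupling before the tunneling, as in Ref.~\cite{W}, and add two temporary controls. The sequence has three stages.

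(i) At $\Delta=0$, raise all bath frequencies below a small value $\kappa$ to $\kappa$. Add one slow oscillator $\hat c$, of frequency $\Omega$, with coupling $-\sigma_z(w_\kappa\Omega/2)^{1/2}(\hat c+\hat c^\dagger)$. Starting from the vacuum, turn on both couplings slowly.

(ii) Ramp $\Delta$ to its final value, slowly for the gapped bath but quickly for the oscillator.

(iii) Disconnect the oscillator and restore the bath frequencies. The Hamiltonian is (\ref{H}) from then on.

\emph{Result 2.} Let $0<s<1$, $m_*>0$ and $\eta>0$. The controls can be chosen, independently of the input, so that the final state is within $\eta$ in norm of $\sum_\sigma C_\sigma\,\Xi_\sigma\otimes\zeta_\sigma$. Here $\zeta_\pm$ are states of the disconnected oscillator, and $\Xi_+$, $\Xi_-=\mathcal P\Xi_+$ are orthonormal. For a fixed vector $\Phi_\infty$ and suitable $u(t)$, $\vartheta(t)$,
\begin{equation}
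\big\|e^{-itH}\Xi_+-e^{i\vartheta(t)}D(u(t))\Phi_\infty\big\|=O(t^{-q/3}).
\label{R2}
\end{equation}
In the branch $e^{-itH}\Xi_\pm$ one has $\langle\sigma_z\rangle\to\pm m_*$, and $X_\Lambda$ with $\Lambda=t^{-1/2}$ converges in probability to $\pm m_*$.

The late time outcome probabilities are therefore $|C_\pm|^2$ to within $2\eta$, even arbitrarily close to the transition. The vectors $\Xi_\pm$ take the place of the ordered ground states assumed in Ref.~\cite{W}. They are ordinary Fock space states whose cloud grows forever.

\paragraph{Why the record survives:} The difficulty is already visible at $\Delta=0$, where $u(t)=(g/\omega)(1-e^{-i\omega t})$. The field exerted by this incomplete cloud falls short of its ground state value by
\begin{equation}
\varepsilon(t)=\alpha\Gamma(s)\,\mathrm{Re}\,(1+it)^{-s}\sim t^{-s}.
\end{equation}
This bias opposes the record, and it is not integrable in time. The instantaneous ground state lies in the wrong well, so the state to be followed is metastable at every time.

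We describe it by a ground state of a different model. At time $t$ the modes below $\kappa\sim1/t$ are assigned the frequency $\kappa$. Their existing displacement then acts as a favorable field of order $\kappa^s$, which can be made to outweigh $\varepsilon(t)$. In a favorable field the Ising correlation inequalities and the Lee--Yang theorem apply. They show that the displaced ground state contains few soft bosons and changes little with the field. The total error between times $t$ and $2t$ is then $O(t^{-q/3})$, which can be summed over all doublings.

The last step is Cook's method \cite{Cook}. Coherent dressing of asymptotic states goes back to Ref.~\cite{KF}, and shrinking infrared cutoffs were developed for the Nelson model in Ref.~\cite{Pizzo}. What is new is the control of the metastable branch at strong coupling.

\paragraph{Decoherence and the second environment:} Let $O$ be a bounded observable of the spin and of the modes above any fixed frequency. It commutes with $X_\Lambda$ once $\Lambda$ is below that frequency. Since $X_\Lambda$ separates the two branches of Result 2,
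\begin{equation}
\langle e^{-itH}\Xi_+,\,O\,e^{-itH}\Xi_-\rangle\to0 .
\end{equation}
The first bath thus supplies the Born mixture for all such observables. The global state remains a superposition. Reference \cite{W} conjectures that a second bath, in a given random microstate, removes one branch. This is excluded by the standard linearity argument \cite{Wigner}: if that microstate lets both eigenstates be recorded correctly, it gives their superposition the pointer weights $|C_\pm|^2$.

\paragraph{Entangled spins:} Give each of two spins its own apparatus. If each implements the ideal isometry within $\eta$, their tensor product does so within $2\eta$. For an input $\sum C_{\sigma\sigma'}|\sigma\rangle|\sigma'\rangle$, the permanent records therefore have joint probabilities $|C_{\sigma\sigma'}|^2$, with error at most $4\eta$. This corrects the product of marginals given in Ref.~\cite{W}. In particular, the anticorrelation of a singlet appears in two separate local records, without any joint coupling to the spins.

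\onecolumngrid
\appendix

\section{Supplementary Material}

This Appendix proves Results 1 and 2. Section \ref{s1} introduces a gapped reference model and the standard facts used about it. Section \ref{s2} bounds its susceptibility, and Sec.~\ref{s3} establishes the regularity of its displaced ground state. Section \ref{s4} constructs the real-time solution, and Sec.~\ref{s5} applies it to the two preparations.

We treat two settings together. For Result 1 we set $m_0=1$, and all constants are uniform in $0<\Delta\le\Delta_0$. For Result 2 we set $m_0=m_*$, and constants may depend on $\Delta$. In both cases $c_0=m_0/8$, the symbol $\lesssim$ denotes an inequality up to such a constant, and $\kappa$ is sufficiently small. A subscript on a norm restricts the range of frequencies.

\subsection{Gapped reference model}
\label{s1}

Let $\omega_\kappa=\max(\omega,\kappa)$ and
\begin{equation}
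H_{\kappa,h}=\int d\omega\,\omega_\kappa b^\dagger_\omega b_\omega-\sigma_z\varphi(g)-\Delta\sigma_x-h\sigma_z .
\end{equation}
For $\kappa>0$ this operator has an isolated nondegenerate ground state $\Psi$ \cite{HHS}. We choose it positive in the representation in which $\sigma_z$ and the fields $\varphi(f)$ with real $f$ are diagonal. Its energy is $-P_\kappa(h)$, where $P_\kappa$ is even and convex and $P_0=P$. We write $m=m_\kappa(h)=P_\kappa'(h)$ and $\chi=P_\kappa''(h)$, and define
\begin{equation}
a=g/\omega_\kappa,\qquad \Phi(\kappa,h)=D(-ma)\Psi .
\end{equation}
Note that $w_\kappa=2\int g^2(1/\omega-1/\omega_\kappa)$, and that $\|a\|^2\lesssim\kappa^{s-1}$.

\subsubsection{Path integral}

Let $\Psi^0=D(a)|+,0\rangle$, and let $\Psi_L$ be the normalized vector proportional to $e^{-LH_{\kappa,h}}\Psi^0$. The Feynman--Kac formula \cite{SD,Spohn,HHS} involves paths $\sigma(\tau)=\pm1$, equal to $1$ for $|\tau|\ge L$, with weight
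\begin{equation}
\Delta^{\#\mathrm{flips}}\exp\Big\{\int_{-L}^Ld\tau\,\mathsf h(\tau)\sigma(\tau)
+\frac12\iint d\tau d\tau'\,W_\kappa(\tau-\tau')[\sigma(\tau)\sigma(\tau')-1]\Big\},
\qquad W_\kappa(\tau)=\int d\omega\,g^2e^{-\omega_\kappa|\tau|}.
\end{equation}
We denote the total weight by $Z_L[\mathsf h]$. For constant $\mathsf h=h$ it equals $\langle\Psi^0,e^{-2LH_{\kappa,h}}\Psi^0\rangle$ up to a factor independent of $h$. The corresponding average is $\E_L$, and its limit as $L\to\infty$ is $\E$.

Each half of a path leaves the bath in a coherent state, with amplitude
\begin{equation}
x_\pm(\omega)=g(\omega)\int_0^\infty d\tau\,e^{-\omega_\kappa\tau}\sigma(\pm\tau).
\end{equation}
For an operator $O$ commuting with $\sigma_z$ one therefore has
\begin{equation}
\langle\Psi,O\Psi\rangle=\E\,\frac{\langle\sigma(0),x_-|O|\sigma(0),x_+\rangle}{\langle x_-|x_+\rangle}.
\label{master}
\end{equation}
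The same formula holds for $\Psi_L$ with $\E_L$, and for $\Phi$ with $x_\pm$ replaced by $x_\pm-ma$. It shows that, given the path, the field has the vacuum Gaussian distribution shifted by $x_-+x_+$.

For real $f$, Eq.~(\ref{master}), Jensen's inequality and time reflection give $\langle D(f)\rangle=e^{-\|f\|^2/2}\,\E e^{\langle f,x_--x_+\rangle}\ge e^{-\|f\|^2/2}$. Real displacements commute, so
\begin{equation}
\|(D(f)-1)\Psi\|=\|(D(f)-1)\Phi\|\le\|f\|\qquad(f\ \text{real}).
\label{disp}
\end{equation}

\subsubsection{Ising inequalities}

The path measure is a limit of lattice Ising ferromagnets \cite{SD,Spohn,Betz}. It inherits the following standard properties, the last by Hurwitz's and Vitali's theorems.

(a) \emph{FKG and Holley} \cite{FKG}. In stochastic order, the measure increases with $h$ and decreases with $L$. If $W_\kappa$ is increased by a nonnegative function of integral $e$, the new measure lies between the old measures at fields $h-e$ and $h+e$. The covariance $G(\tau)$ of $\sigma(0)$ and $\sigma(\tau)$ is nonnegative, and $\chi=\int G$.

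(b) \emph{GHS} \cite{GHS}. Spin covariances decrease when a nonnegative field profile is increased. In particular, $\chi$ decreases with $h$ for $h\ge0$.

(c) \emph{Lee--Yang} \cite{LY}. $Z_L[\mathsf h]\ne0$ when $\mathrm{Re}\,\mathsf h(\tau)>0$ throughout. The function $m_\kappa(h)$ is analytic for $\mathrm{Re}\,h>0$, and has nonnegative real part there.

\subsubsection{Distances between wavefunctions}

We use a variant of the FKG bounds of Ref.~\cite{Leb}. Suppose that $\E'$ and $\E''$ both lie between $\E^-$ and $\E^+$ in stochastic order, and that $|F(\sigma)-F(\sigma')|\le\int\ell(d\tau)|\sigma(\tau)-\sigma'(\tau)|$. Both functionals $\int\ell\sigma\pm F$ are then increasing. Writing $F$ as half their difference gives
\begin{equation}
|\E'F-\E''F|\le\int\ell(d\tau)\,[\E^+\sigma(\tau)-\E^-\sigma(\tau)].
\label{fkg}
\end{equation}

Take a test function, bounded by $1$, of $\sigma_z$ and the fields in a frequency range $S$, and let $F$ be its average given the path. Two standard Gaussians whose means differ by $y$ are within $\|y\|$ in $L^1$. We may therefore choose
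\begin{equation}
\ell(d\tau)=\big[\delta(\tau)+\|ge^{-\omega_\kappa|\tau|}\|_S\big]d\tau ,
\label{ell}
\end{equation}
and (\ref{fkg}) then bounds the $L^1$ distance between the two marginal densities. This also bounds the squared norm distance between their square roots, because $(A-B)^2\le|A^2-B^2|$ for $A,B\ge0$.

\subsection{Magnetization and susceptibility}
\label{s2}

\emph{Lemma 1.} For $h\ge c_0w_\kappa$,
\begin{equation}
m_\kappa(h)\ge m_0/2,\qquad \chi\le\bar\chi\equiv C\kappa^{-s^2},
\label{L1}
\end{equation}
so that $w_\kappa\bar\chi\lesssim\kappa^p$. If $m_*>0$, then $m_\kappa(zw_\kappa)\to m_*$ as $\kappa\to0$, locally uniformly in $\mathrm{Re}\,z>0$.

\subsubsection{Comparison of two gaps}

Define $S_vP(h)=\sup_x[P(h+x)-x^2/2v]$. These maps satisfy $S_vS_{v'}=S_{v+v'}$, and they do not increase distances in the supremum norm. We claim that for $0\le\kappa<\kappa'$,
\begin{equation}
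|P_\kappa-S_wP_{\kappa'}|\le\kappa'/2,\qquad w=w_{\kappa'}-w_\kappa .
\label{comp}
\end{equation}

Let $-P^\sharp(h)$ be the ground state energy with only the modes $\omega>\kappa'$ present. Now add the remaining modes, with coupling $g_s$, energy $H_s$ and any frequencies $0<\tilde\omega\le\kappa'$. Put $v=2\int g_s^2/\tilde\omega$. A coherent trial state of amplitude $(x/v)g_s/\tilde\omega$ produces the field $x$ at energy cost $x^2/2v$. The ground state energy is therefore at most $-S_vP^\sharp(h)$.

In the other direction, the Hamiltonian is bounded below by
\begin{equation}
H_s-P^\sharp(h+\varphi(g_s))\ge H_s-\varphi(g_s)^2/2v-S_vP^\sharp(h),
\end{equation}
and $\varphi(g_s)^2\le4b^\dagger(g_s)b(g_s)+2\|g_s\|^2\le2vH_s+v\kappa'$. Minus the energy thus lies between $S_vP^\sharp$ and $S_vP^\sharp+\kappa'/2$. The choices $\tilde\omega=\omega_\kappa$ and $\tilde\omega=\kappa'$ give values of $v$ that differ by $w$, and (\ref{comp}) follows.

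\subsubsection{Recursion}

Put $M(\kappa)=m_\kappa(c_0w_\kappa)$ and $R(\kappa)=w_\kappa\chi_\kappa(c_0w_\kappa)$. By convexity and (b), it suffices to prove $M\ge m_0/2$ and $R\lesssim\kappa^p$.

Fix $Q$ with $Q^{s^2}>4$ and let $\kappa'=Q\kappa$. For small $\kappa$ we then have $2w_\kappa/w_{\kappa'}\le\frac12Q^{-p}$, and hence $w\ge w_{\kappa'}/2$. Assume that $M(\kappa')\ge m_0/2$ and $R(\kappa')\le1/2$.

For $h\ge0$, the function $\tilde P(h)=S_wP_{\kappa'}(h)$ is the maximum over $y\ge0$ of $P_{\kappa'}(y)-(y-h)^2/2w$. On $0<y\le c_0w_{\kappa'}$, concavity of $m_{\kappa'}$ gives $m_{\kappa'}(y)\ge4y/w_{\kappa'}>y/w$, so this expression is increasing. For larger $y$ it is strictly concave, because $w\chi\le1/2$. There is therefore a unique maximizer. It satisfies $y>c_0w_{\kappa'}$ and $y=h+wm_{\kappa'}(y)$. For $h>0$ it follows that
\begin{equation}
\tilde P'=m_{\kappa'}(y)\ge M(\kappa'),\qquad
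\tilde P''=\frac{\chi_{\kappa'}(y)}{1-w\chi_{\kappa'}(y)}\le\frac{2R(\kappa')}{w_{\kappa'}} .
\end{equation}

With $y_1=c_0w_\kappa$, convexity and (b) give
\begin{equation}
y_1M(\kappa)\ge P_\kappa(y_1)-P_\kappa(0),\qquad
(y_1/2)^2\chi_\kappa(y_1)\le P_\kappa(y_1)-2P_\kappa(y_1/2)+P_\kappa(0).
\label{diffs}
\end{equation}
Replacing $P_\kappa$ by $\tilde P$ by means of (\ref{comp}), we obtain
\begin{equation}
M(\kappa)\ge M(Q\kappa)-C\kappa^{1-s},\qquad
R(\kappa)\le\tfrac12Q^{-p}R(Q\kappa)+C\kappa^{1-s}.
\label{rec}
\end{equation}
Suppose that $M\ge3m_0/4$ and $R\le1/2$ on an interval $[k_0,Qk_0]$, with $k_0$ sufficiently small. The error terms in (\ref{rec}) form a small geometric series, so the assumptions of the step persist at all smaller $\kappa$. Since $p<1-s$, the recursion also keeps $R(\kappa)\kappa^{-p}$ bounded. This proves (\ref{L1}), once a starting interval is found.

\subsubsection{Starting the recursion}

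In the setting of Result 1, fix $k_0$ first. We have $|P_\kappa(h)-\int g^2/\omega_\kappa-|h||\le\Delta$. By (\ref{diffs}), the starting conditions hold for all $\Delta\le\Delta_0$ when $\Delta_0$ is small enough.

Now let $m_*>0$. By (\ref{comp}), $|P-S_{w_\kappa}P_\kappa|\le\kappa/2=o(w_\kappa)$. Fix $\zeta>0$ and take $h=\zeta w_\kappa$. A maximizer $y$ for $S_{w_\kappa}P_\kappa(h)$ satisfies $y=h+w_\kappa m_\kappa(y)$, and $m_\kappa(y)$ is a subgradient of $S_{w_\kappa}P_\kappa$ at $h$. This subgradient lies between the difference quotients on $[0,h]$ and $[h,2h]$, both of which tend to $m_*$. Thus $m_\kappa(y)\to m_*$ and $y/w_\kappa\to\zeta+m_*$. By monotonicity, $m_\kappa(zw_\kappa)\to m_*$ for every real $z>m_*$.

These functions of $z$ have nonnegative real part by (c), and are bounded at $z=1$. They are therefore locally bounded in the half plane. Vitali's theorem extends the convergence to all $\mathrm{Re}\,z>0$, and the derivatives tend to zero. Hence $M(\kappa)\to m_*$ and $R(\kappa)\to0$, which starts the recursion and completes Lemma 1.

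\subsection{Regularity of the displaced ground state}
\label{s3}

Write $w=w_\kappa$, and introduce the intermediate frequency $\lambda=\kappa^{2s/(1+s)}>\kappa$. It is chosen so that
\begin{equation}
\bar\chi\lambda^s\lesssim\kappa^q,\qquad
\kappa^p\lambda^{(s-1)/2}=\kappa^q,\qquad
\kappa^p\lambda^s=\kappa^{s+q}.
\label{exps}
\end{equation}
We also use $\|g/\omega\|_{>\lambda}\lesssim\lambda^{(s-1)/2}$.

\subsubsection{Soft bosons}

\emph{Lemma 2.} Let $N_{<\Lambda}$ count the bosons with $\omega<\Lambda$. For $h\ge2c_0w$,
\begin{equation}
\langle\Phi,N_{<\Lambda}\Phi\rangle\lesssim\bar\chi\Lambda^s,\qquad
\|N_{<\kappa}\Phi\|\lesssim\kappa^{p/2}.
\label{L2}
\end{equation}

By (\ref{master}) the first quantity equals $\int_0^\Lambda d\omega\,g^2\int_0^\infty d\tau\,\tau e^{-\omega_\kappa\tau}G(\tau)$. This is at most $\chi\int_0^\Lambda g^2/\omega_\kappa$, which gives the first bound.

For the second, put $y_\pm=\int_0^\infty d\tau\,e^{-\kappa\tau}[\sigma(\pm\tau)-m]$ and $Y=\|g\|^2_{<\kappa}\,y_-y_+$. Normal ordering gives $\|N_{<\kappa}\Phi\|^2=\E(Y+Y^2)$, and we already have $\E Y\lesssim\kappa^p$. For $|z|\le h/2$, the second derivative of $\ln\E e^{zy_+}$ is the variance of $y_+$ in a field that is at least $h/2$ everywhere. By (b) this variance is at most $\bar\chi/2\kappa$. The choice $z=(\kappa/\bar\chi)^{1/2}$ is allowed because $1+s^2>2s$, and it yields $\E e^{\pm zy_+}\le e^{1/4}$. Hence $\E y_\pm^4\lesssim(\bar\chi/\kappa)^2$. Since $\|g\|^2_{<\kappa}\lesssim\kappa^{1+s}$, we obtain $\E Y^2\lesssim\kappa^{2p}$.

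\subsubsection{Finite changes of the parameters}

Fix $\rho<1$ so close to $1$ that $w_\kappa-w_{\rho\kappa}\le c_0w_\kappa/2$ for all small $\kappa$.

\emph{Lemma 3.} Let $\rho\kappa\le\kappa'\le\kappa$, and let $h/w_\kappa$ and $h'/w_{\kappa'}$ lie in $[2c_0,3]$. Then
\begin{equation}
|m_\kappa(h)-m_{\kappa'}(h')|\lesssim\kappa^p,\qquad
\|\Phi(\kappa,h)-\Phi(\kappa',h')\|\lesssim\kappa^{q/2}.
\label{L3}
\end{equation}

The function $W_{\kappa'}-W_\kappa$ is nonnegative, with integral $w_\kappa-w_{\kappa'}$. By (a), both path measures lie between the measures with gap $\kappa$ and fields $c_0w$ and $3w$. The magnetizations of the latter differ by at most $3w\bar\chi$, which gives the first bound.

For the second, let $\xi$ be the square root of the marginal density of $\sigma_z$ and the fields with $\omega>\lambda$ in the state $\Phi$. Projecting $\Phi$ on the vacuum of the remaining modes gives a nonnegative function, which is at most $\xi$ by the Cauchy--Schwarz inequality. Therefore $\langle\Phi,\xi\otimes0\rangle\ge1-\langle N_{<\lambda}\rangle$, and
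\begin{equation}
\|\Phi-\xi\otimes0\|^2\le2\langle N_{<\lambda}\rangle\lesssim\kappa^q .
\end{equation}
The same holds for the primed state.

The modes above $\lambda$ have the same frequencies in both models. For them, $\|ge^{-\omega|\tau|}\|^2_{>\lambda}\lesssim e^{-\lambda|\tau|}|\tau|^{-1-s}$, so the measure (\ref{ell}) has total mass $\lesssim\lambda^{(s-1)/2}$. The different displacements in $\Phi$ and $\Phi'$ add a shift of norm $2|m-m'|\,\|g/\omega\|_{>\lambda}$. Equations (\ref{fkg}) and (\ref{exps}) then give $\|\xi-\xi'\|^2\lesssim\kappa^p\lambda^{(s-1)/2}=\kappa^q$, which proves the lemma.

\subsubsection{Small changes of the field}

Lemma 3 confines $\Phi$ to a small ball, but we also need to bound the length of the path that it traces there.

\emph{Lemma 4.} For $h,h'\in I=[3c_0w,2w]$,
\begin{equation}
\|\Phi(\kappa,h)-\Phi(\kappa,h')\|\lesssim\kappa^{q/3}\,\frac{|h-h'|}{w}+\kappa^3 .
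\label{L4}
\end{equation}

We first show that
\begin{equation}
\|\Psi_L-\Psi\|\lesssim\kappa^3\qquad\text{for }L=\kappa^{-16},\quad h\ge c_0w .
\label{finiteL}
\end{equation}
Applying (\ref{master}) to the projector on $\Psi^0$, and using $|x_\pm-a|\le2a$, gives
\begin{equation}
\langle\Psi^0,\Psi\rangle^2=\E\big[1_{\sigma(0)=1}\,e^{-\langle x_--a,\,x_+-a\rangle}\big]\ge\tfrac12e^{-4\|a\|^2}.
\end{equation}
For any $l,k>0$, the spectral theorem then yields
\begin{equation}
\ln\frac{Z_l[h+k]}{Z_l[h]}\le2l\,[P_\kappa(h+k)-P_\kappa(h)]+4\|a\|^2+\ln2 .
\end{equation}
By convexity of $\ln Z_l$, the average of $\E_l\sigma(\tau')$ over $|\tau'|\le l$ is at most $m+\bar\chi k+(4\|a\|^2+\ln2)/2lk$. Take $l=L/4$ and $k=L^{-1/2}$. Monotonicity in the volume gives $\E_L\sigma(\tau)\le\E_l\sigma(\tau')$ whenever $|\tau|\le L/2$ and $|\tau'|\le l$. Thus
\begin{equation}
0\le\E_L\sigma(\tau)-m\lesssim\kappa^{-1}L^{-1/2}\qquad(|\tau|\le L/2).
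\end{equation}
Now use (\ref{fkg}) with all modes included, for which $\|ge^{-\omega_\kappa|\tau|}\|\lesssim e^{-\kappa|\tau|}$. The result is $\|\Psi_L-\Psi\|^2\lesssim\kappa^{-2}L^{-1/2}+\kappa^{-1}e^{-\kappa L/2}$, which is (\ref{finiteL}).

Next let $a_<$ be the restriction of $a$ to $\omega<\lambda$, and put $\Theta(h)=D(-m(h)a_<)\Psi_L(h)$. By (\ref{disp}), (\ref{exps}) and (\ref{finiteL}), for fields in $[2c_0w,3w]$,
\begin{equation}
\Big|\,\|\Phi(h)-\Phi(h')\|-\|\Theta(h)-\Theta(h')\|\,\Big|\lesssim\kappa^q\,\frac{|h-h'|}{w}+\kappa^3 .
\label{PT}
\end{equation}
Fix $h\in I$ and define $F(z)=\ln\langle\Theta(h),\Theta(h+z)\rangle$. For real $|z|\le c_0w$, Lemma 3 gives $-C\kappa^q\le F(z)\le0$. In particular, $F(0)=F'(0)=0$.

The path integral gives
\begin{equation}
F(z)=-\tfrac12\,\delta m^2\|a_<\|^2+\ln\frac{Z_L[\mathsf h_z]}{Z_L[h]}-\frac12\ln\frac{Z_L[h+z]}{Z_L[h]},\qquad
\mathsf h_z(\tau)=\begin{cases}h+\delta m\,\Gamma(\tau),&\tau<0,\\ h+z-\delta m\,\Gamma(\tau),&\tau>0,\end{cases}
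\label{F}
\end{equation}
where $\delta m=m(h)-m(h+z)$ and $\Gamma(\tau)=\langle a_<,ge^{-\omega_\kappa|\tau|}\rangle\lesssim\lambda^s$. The $\Gamma$ terms come from the factor $e^{\delta m\langle a_<,x_--x_+\rangle}$ produced by the displacement. Their contributions from $\tau>L$ and $\tau<-L$ cancel.

We continue (\ref{F}) to complex $z$ using the two-constants theorem \cite{Ransford}. It states that if a function is analytic and bounded by $B$ in $|z|<r$, and bounded by $\beta\le B$ on the real diameter, then for every $\nu\in(0,1)$ it is bounded by $\beta^{1-\nu}B^\nu$ in $|z|\le c_\nu r$. A related combination of Lee--Yang analyticity with subharmonicity appears in Ref.~\cite{PL}.

By (c) and Carath\'eodory's bound for functions with positive real part, $|\delta m|\le3$ in $|z|<c_0w$. On the real diameter, $|\delta m|\lesssim\kappa^p$. Choosing $\nu<q/p$, we find in a disc $|z|<cw$ that
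\begin{equation}
|\delta m|\,\Gamma(\tau)\lesssim\kappa^{p(1-\nu)}\lambda^s=\kappa^{s+q-p\nu}=o(w).
\end{equation}
Thus $\mathrm{Re}\,\mathsf h_z>0$, and by (c) both logarithms in (\ref{F}) are analytic in this disc. They vanish at $z=0$, and their real parts are at most $CL$ because $|\sigma|=1$. The Borel--Carath\'eodory inequality gives $|F|\lesssim L$ in the disc of half the radius.

Apply the two-constants theorem again, with $\nu$ so small that $q(1-\nu)-16\nu\ge2q/3$. It gives $|F|\lesssim\kappa^{2q/3}$ in a disc $|z|\le c'w$. Since $F$ has a double zero at the origin, the Schwarz lemma improves this to $|F(z)|\lesssim\kappa^{2q/3}|z/w|^2$. For real $z$ in this disc,
\begin{equation}
\|\Theta(h)-\Theta(h+z)\|=\big[2(1-e^{F(z)})\big]^{1/2}\lesssim\kappa^{q/3}|z|/w .
\end{equation}
Subdividing extends this bound to all of $I$, and (\ref{PT}) then gives (\ref{L4}).

\subsection{Real-time evolution}
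\label{s4}

\subsubsection{Memory kernel}

For $0<\Lambda\le\infty$, with $\theta_\infty=1$, define $\gamma_\Lambda(t)=2\int d\omega\,(g^2\theta_\Lambda/\omega)\cos\omega t$. Uniformly in $\Lambda$ and $t>0$,
\begin{equation}
|\gamma_\Lambda(t)|\lesssim\min(\Lambda^s,t^{-s}),\qquad
|\gamma_\Lambda'(t)|\lesssim\min(\Lambda^{1+s},t^{-1-s}).
\label{gamma}
\end{equation}
The bounds involving $\Lambda$ are immediate. For the others, note that $|\int_0^x\omega^{s-1}e^{i\omega t}d\omega|\lesssim t^{-s}$ uniformly in $x$, while the remaining factor in the integrand has uniformly bounded variation. For $\gamma'_\Lambda$ one integrates by parts once before using this argument. The bound on $\gamma_\Lambda$ also holds when a second cutoff factor is inserted.

\subsubsection{Construction of the trajectory}

Let $t_0$ be a large integer. Divide time into blocks $[t_n,t_{n+1})$, with $t_{n+1}=\lfloor t_n/\rho\rfloor$. In block $n$ we use the gap $\kappa_n=K/t_n$, where $K$ is a constant fixed below, together with the corresponding $w$ and $\lambda$.

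The state at time $t_0$ is taken to be $D(u_{\rm in})\Phi_{\rm in}$, where
\begin{equation}
u_{\rm in}=\mu_{\rm in}\frac g\omega-f_{\rm in}(t_0),\qquad
f_{\rm in}(t)=\mu_{\rm in}\frac g\omega\,\theta_{\Lambda_{\rm in}}e^{-i\omega(t-t_{\rm in})},
\end{equation}
and $(\Lambda_{\rm in},t_{\rm in})$ is either $(\infty,0)$ or $(1/t_0,t_0)$. We assume that
\begin{equation}
m_0/2\le\mu_{\rm in}\le1,\qquad
|\mu_{\rm in}-m_{\kappa_0}(w_{\kappa_0})|\lesssim\kappa_0^p,\qquad
\|\Phi_{\rm in}-\Phi(\kappa_0,w_{\kappa_0})\|\lesssim\kappa_0^{q/2}.
\label{init}
\end{equation}
In both cases (\ref{gamma}) shows that $\varepsilon_{\rm in}=2\,\mathrm{Re}\langle g,f_{\rm in}\rangle$ satisfies $|\varepsilon_{\rm in}|\lesssim t^{-s}$ and $|\varepsilon_{\rm in}'|\lesssim t^{-1-s}$ for $t\ge t_0$.

Starting from $\mu_{t_0-1}=\mu_{\rm in}$, define recursively at integer times $j\ge t_0$
\begin{equation}
h_j=w\mu_{j-1}-\varepsilon(j^-),\qquad \mu_j=m_\kappa(h_j),\qquad
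\delta_j=\mu_j-\mu_{j-1},\qquad \Phi_j=\Phi(\kappa,h_j).
\end{equation}
Here $\varepsilon(t_0^-)=\varepsilon_{\rm in}(t_0)$, and with $\lambda_j$ denoting the value of $\lambda$ at time $j$,
\begin{equation}
f(t)=f_{\rm in}(t)+\sum_{j\le t}\delta_j\frac g\omega\,\theta_{\lambda_j}e^{-i\omega(t-j)},\qquad
\varepsilon(t)=2\,\mathrm{Re}\langle g,f(t)\rangle=\varepsilon_{\rm in}(t)+\sum_{j\le t}\delta_j\gamma_{\lambda_j}(t-j).
\end{equation}
For $j\le t<j+1$, set
\begin{equation}
u(t)=\mu_j\,g/\omega-f(t).
\end{equation}
The $1/\omega$ singularities cancel, so $u(t)$ is square integrable. Between integer times it solves $i\dot u=\omega u-\mu_jg$. At time $j$ it jumps by the real function $\delta_j\,g/\max(\omega,\lambda_j)$.

\subsubsection{Stability of the trajectory}

Let $U_n$ be the sum of $|\delta_j|$ over block $n$. Let $V_n$ be the supremum of $|\varepsilon|$ on that block plus its total variation there, including the jumps. We show by induction on $j$ that
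\begin{equation}
h_j\in I,\qquad U_n\le A\kappa_n^p,\qquad V_n\le c_0w,\qquad
\sum_{t_n<j<t_{n+1}}|h_j-h_{j-1}|\le2w .
\label{boot}
\end{equation}
The constants are chosen in the order $K$, $A$, $t_0$. During the induction, the sums in the current block include only the steps already constructed.

For large $t_0$, the induction hypothesis gives $\sum_nU_n\le1$. Jumps in blocks $n-2$ and earlier lie at least $ct_n$ in the past. For the two most recent blocks we use the fact that $\gamma_\lambda$ has supremum and total variation $\lesssim\lambda^s$. Equations (\ref{gamma}) and (\ref{exps}) then give
\begin{equation}
V_n\le Ct_n^{-s}+C\lambda^s(U_{n-1}+U_n)\le CK^{-s}\kappa_n^s+C'A\kappa_n^{s+q},
\end{equation}
with $C$ and $C'$ independent of $K$ and $A$. Choose $K$ so that the first term is at most $c_0w/2$. For any $A$, the second term is also at most $c_0w/2$ when $t_0$ is large. Hence $V_n\le c_0w$.

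The next field $h_j$ depends only on steps already constructed. Since $4c_0\le\mu_{j-1}\le1$, it lies in $I$, and Lemma 1 gives $\mu_j\ge4c_0$ again. The variation of $h_j$ within the block is at most $wU_n+V_n\le2w$. The first jump $\delta_j$ of the block is $\lesssim\kappa_n^p$, by Lemma 3 and, for $n=0$, by (\ref{init}). The remaining jumps add up to at most $2w\bar\chi\lesssim\kappa_n^p$. Neither constant depends on $A$, so choosing $A$ larger than their sum closes the induction.

\subsubsection{Error estimate}

For $j\le t<j+1$ define
\begin{equation}
\psi_{\rm app}(t)=e^{i\vartheta(t)}D(u(t))\Phi_j .
\end{equation}
In the frame displaced by $u(t)$, the generator of the true dynamics is, up to a scalar,
\begin{equation}
\int d\omega\,\omega\,b^\dagger_\omega b_\omega-(\sigma_z-\mu_j)\varphi(g)-\Delta\sigma_x
-\Big[2\mu_j\int\frac{g^2}{\omega}-\varepsilon(t)\Big]\sigma_z .
\end{equation}
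On the other hand, $\Phi_j$ is an exact eigenvector of
\begin{equation}
\int d\omega\,\omega_\kappa\,b^\dagger_\omega b_\omega-(\sigma_z-\mu_j)\varphi(g)-\Delta\sigma_x
-\Big[2\mu_j\int\frac{g^2}{\omega_\kappa}+h_j\Big]\sigma_z .
\end{equation}
The vector $\Phi_j$ lies in the domain of both operators, and the displacements preserve these domains. We choose $\vartheta$ to absorb the scalars and the phases arising from products of displacements. Subtracting the two operators gives
\begin{equation}
\|(H-i\partial_t)\psi_{\rm app}\|\le\kappa\|N_{<\kappa}\Phi_j\|+w|\delta_j|+|\varepsilon(t)-\varepsilon(j^-)| .
\end{equation}
A block has length $\lesssim1/\kappa$. By Lemma 2 and (\ref{boot}), the integral of the right side over a block is $\lesssim\kappa^{p/2}+\kappa^s$.

By (\ref{disp}), the jump of $\psi_{\rm app}$ at time $j$ has norm at most $\|\Phi_j-\Phi_{j-1}\|+C|\delta_j|\lambda^{(s-1)/2}$. The second terms sum to $\lesssim\kappa^q$ over a block. The first term is $\lesssim\kappa^{q/2}$ at the start of the block, by Lemma 3 and (\ref{init}). Over the rest of the block, Lemma 4 and (\ref{boot}) bound its sum by a constant times $\kappa^{q/3}+\kappa^2$.

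The total error in block $n$ is therefore $\lesssim\kappa_n^{q/3}$, and these errors form a convergent geometric series. By Duhamel's formula, $e^{i(t-t_0)H}\psi_{\rm app}(t)$ converges to a unit vector $\Xi$. The same estimates show that $\Phi_j$ converges to a unit vector $\Phi_\infty$. Summing the series gives
\begin{gather}
\big\|e^{-i(t-t_0)H}\Xi-e^{i\vartheta(t)}D(u(t))\Phi_\infty\big\|\lesssim t^{-q/3},\label{T1}\\
\|\Xi-D(u_{\rm in})\Phi_{\rm in}\|+\|\Phi_\infty-\Phi_{\rm in}\|\lesssim t_0^{-q/3},\qquad
\sum_{j\ge t}|\delta_j|\lesssim t^{-p}\quad(t\ge t_0).\label{T2}
\end{gather}

Finally, $D(u(t))$ shifts the pointer $X_\Lambda$ by $\mu_j-\varepsilon_\Lambda(t)/w_\Lambda$, where $\varepsilon_\Lambda=2\,\mathrm{Re}\langle g\theta_\Lambda,f\rangle$. By (\ref{gamma}),
\begin{equation}
|\varepsilon_\Lambda(t)|\lesssim(t-t_{\rm in})^{-s}+\sum_{j\le t}|\delta_j|\min\big[\Lambda^s,(t-j)^{-s}\big].
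\label{ptr}
\end{equation}

\subsection{Application to the two preparations}
\label{s5}

\subsubsection{Sudden switch-on}

Take $t_0=\lceil\Delta^{-1/2}\rceil$. For $t\le t_0$ use the exact $\Delta=0$ solution, with $u(t)=(g/\omega)(1-e^{-i\omega t})$. Its error is at most $\Delta t_0\lesssim\Delta^{1/2}$. At time $t_0$ it has the form required above, with $\mu_{\rm in}=1$, $\Phi_{\rm in}=|+,0\rangle$ and $(\Lambda_{\rm in},t_{\rm in})=(\infty,0)$.

To check (\ref{init}), note that at $\Delta=0$ the operator $H_{\kappa_0,w_{\kappa_0}}$ has ground state $\Psi^0$ and gap $\kappa_0$. The tunneling term has norm $\Delta\lesssim\kappa_0^2$. Ordinary perturbation theory gives $\|\Psi-\Psi^0\|\lesssim\kappa_0$, and hence $1-m\lesssim\kappa_0^2$. Therefore $\|\Phi-|+,0\rangle\|\lesssim\kappa_0+\kappa_0^2\|a\|\lesssim\kappa_0$. Equations (\ref{T1}) and (\ref{T2}) now give (\ref{R1}).

In the coherent state appearing in (\ref{R1}), the pointer is Gaussian, with variance $\|g\theta_\Lambda\|^2/w_\Lambda^2\lesssim\Lambda^{1-s}$. By (\ref{T2}) and (\ref{ptr}), its mean is at least $1/2$ when $t\ge C/\Lambda$ and $\Delta_0$ is small. Thus $\|\Pi_-\psi_+(t)\|\lesssim\Delta^{q/6}+e^{-c\Lambda^{s-1}}$. The symmetry $\mathcal P$ gives the same bound on $\|\Pi_+\psi_-(t)\|$, and (\ref{R1b}) follows by linearity.

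\subsubsection{Controlled switch-on}

Choose a large integer $t_0$, and use the gap $\kappa=1/t_0$ in the control sequence. Consider the input $|+\rangle$, and put $g_c=(w_\kappa\Omega/2)^{1/2}$. Stage (i) consists of linearly driven oscillators whose frequencies are bounded away from zero. As its duration increases, the state converges, up to a phase, to $\Psi^0$ times the oscillator coherent state $\zeta_+$ of amplitude $g_c/\Omega$.

In the frame displaced by this amplitude, the Hamiltonian in stage (ii) is, up to a constant,
\begin{equation}
H_{\kappa,w_\kappa}+\Omega\,\hat c^\dagger\hat c-(\sigma_z-1)\,g_c(\hat c+\hat c^\dagger).
\end{equation}
Dropping the last term for a ramp of duration $T$ costs at most $2g_cT$ in norm, since the oscillator then stays in its vacuum. The ground state of $H_{\kappa,w_\kappa}$ is isolated and nondegenerate along the entire ramp, so the usual adiabatic theorem applies \cite{Kato}. Choose $T$ large, then $\Omega$ small, and then stage (i) slow. The final state is then as close as desired to $\Psi\otimes\zeta_+$, up to a phase.

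The vector $\Psi=D(ma)\Phi(\kappa,w_\kappa)$ has the form required in Sec.~\ref{s4}, with $\mu_{\rm in}=m$ and $(\Lambda_{\rm in},t_{\rm in})=(1/t_0,t_0)$. Condition (\ref{init}) follows from Lemma 1 and a fixed number of applications of Lemma 3, which connect $\kappa$ to $\kappa_0=K\kappa$. By (\ref{T2}), $\Psi$ is within $Ct_0^{-q/3}$ of a vector $\Xi_+$ satisfying (\ref{R2}). This distance is below $\eta/4$ for large $t_0$. The controls respect the symmetry $\mathcal P$ combined with oscillator parity. The input $|-\rangle$ therefore gives the mirror state with the same phase, and superpositions follow by linearity.

It remains to identify the limits. Lemma 1 and $h_j\in I$ give $\mu_j\to m_*$, and hence $\langle\sigma_z\rangle\to m_*$. For $\Lambda=t^{-1/2}$, splitting the sum in (\ref{ptr}) at $j=t/2$ gives $|\varepsilon_\Lambda|/w_\Lambda\lesssim t^{-s/2}+t^{-p}\to0$. Also $\|g\theta_\Lambda\|/w_\Lambda\to0$, so strong continuity of the Weyl operators shows that $X_\Lambda\to0$ in probability in the fixed state $\Phi_\infty$. By (\ref{R2}), $X_\Lambda\to m_*$ in probability in the branch $e^{-itH}\Xi_+$, and $X_\Lambda\to-m_*$ in its mirror image. The overlap of the two branches therefore tends to zero. It is also conserved, so $\Xi_+$ and $\Xi_-$ are orthogonal. This completes the proof of Result 2.

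\end{document}
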